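\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qu}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbm}{d_{\mathcal{BM}}}

\begin{document}
\title{Dimension-free stability of the $L_p$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ve$ be the oscillation of the logarithm of the $L_p$-curvature of a smooth, strictly convex body in $\mathbb{R}^n$. For $p\geq1$, we show that the relative asymmetry of the body and the ball is at most $C_p\frac{n}{n+p}\ve$, with $C_p$ independent of $n$. For $-n<p<1$, we prove this estimate for origin-symmetric bodies with an absolute constant. For $p=-n$, we show that every body is within Banach-Mazur distance $1+C\ve$ of the ball, again with an absolute constant. All three estimates are global. As $\ve\to0$, they have the optimal order in both $\ve$ and $n$.
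\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq2$. We denote by $\mathcal{F}^n_0$ the class of convex bodies in $\mathbb{R}^n$ that have a smooth boundary of positive Gauss curvature and contain the origin in their interior. We write $B$ for the unit ball and $V$ for the volume. The letters $c,C$ stand for positive \emph{absolute} constants, which may change from line to line.

For $K\in\mathcal{F}_0^n$, let $h_K$ be the support function and $f_K$ the reciprocal Gauss curvature, both regarded as functions on $S^{n-1}$. The $L_p$-curvature function of $K$ is $h_K^{1-p}f_K$, and its deviation from a constant is measured by
\[\RR_p(K)=\frac{\max h_K^{1-p}f_K}{\min h_K^{1-p}f_K}.\]
If $p>-n$, then $\RR_p(K)=1$ forces $K$ to be a ball \cite{Fir74,Lut93,And99,BCD}. If $p=-n$, it forces $K$ to be an ellipsoid, by the theorem of J\"orgens, Calabi and Pogorelov.

Ivaki \cite{Iva22} asked for stability versions of these facts. His result for $p\geq1$ uses the relative asymmetry
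\[\A(K,B)=\inf_{x\in\mathbb{R}^n}\frac{V(\tilde K\,\triangle\,(B+x))}{V(B)},\]
where $\tilde K$ is the dilate of $K$ with $V(\tilde K)=V(B)$. He proved that
\begin{equation}\label{ivaki}
\A(K,B)\leq Cn^{5/2}\big(\RR_p(K)^{1/p}-1\big)^{1/2}.
\end{equation}
For origin-symmetric bodies and $0\leq p<1$, he obtained the exponent $1/2$ in the $L^2$-distance. For $-n<p<0$, he obtained a linear estimate in a $C^3$-neighbourhood of the ball whose size depends on $n$ and $p$.

Hu and Ivaki \cite{HI} later removed the symmetry assumption for $p=0$, again with the exponent $1/2$; see \cite{BS} for uniqueness near constant data when $0\leq p<1$. For $p=1$, a linear estimate in the Hausdorff distance goes back to Hug and Schneider \cite{HS}. Stability for general data and $p\geq1$ is studied by B\"or\"oczky, Machado and Ramos \cite{BMR}. In all these estimates the constants depend on the dimension.

We show that, for $p>-n$, the asymmetry is governed by the quantity
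\[\eta_p(K)=\frac{n}{n+p}\log\RR_p(K).\]

\begin{theorem}\label{thm1}
Let $p\geq1$. Put $c_1=1$ and $c_p=p/(p-1)$ for $p>1$. Every $K\in\mathcal{F}^n_0$ satisfies
\[\A(K,B)\leq C\min\big\{c_p\,\eta_p(K),\ \eta_p(K)^{1/2}\big\}.\]
\end{theorem}

Since $\eta_p\leq n(\RR_p^{1/p}-1)$, the second bound already improves \eqref{ivaki} for every $p\geq1$. The first bound raises the exponent from $1/2$ to $1$. For origin-symmetric bodies it extends to the whole subcritical range.

\begin{theorem}\label{thm2}
Let $-n<p<1$ and let $K\in\mathcal{F}^n_0$ be origin-symmetric. Then
\[\A(K,B)\leq C\,\eta_p(K).\]
For $0\leq p<1$, it suffices that the Santal\'o point of $K$ is the origin.
\end{theorem}

When $p=-n$, the number $\RR_{-n}(K)$ is the ratio of the extreme values of the centro-affine curvature $(h_K^{n+1}f_K)^{-1}$, and it is invariant under $GL(n)$. The appropriate distance is therefore the Banach-Mazur distance $\dbm(K,B)$. This is the least $\lambda$ such that $K$ lies between an ellipsoid $\mathcal{E}$ and a translate of $\lambda\mathcal{E}$.

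Question 2 of \cite{Iva22} asks whether $\dbm(K,B)\to1$ as $\RR_{-n}(K)\to1$. It was answered there in the plane, with the exponent $1/4$ for general bodies. In higher dimensions it was answered in a $C^3$-neighbourhood of the ellipsoids, with the exponent $1/(3n+3)$. The next theorem requires no symmetry, centring or smallness.

\begin{theorem}\label{thm3}
Every $K\in\mathcal{F}^n_0$ satisfies
\[\dbm(K,B)\leq1+C\log\RR_{-n}(K).\]
\end{theorem}

In particular, a bound on the ratio of centro-affine curvatures keeps a body at bounded distance from the ellipsoids, uniformly in the dimension. The linear bounds above have the right order.

\begin{theorem}\label{thm4}
For every $n\geq2$ and $p\geq-n$, there are origin-symmetric bodies $K_t\in\mathcal{F}^n_0$, different from ellipsoids if $p=-n$ and from balls if $p>-n$, such that $\RR_p(K_t)\to1$ as $t\to0$ and
\begin{align*}
\A(K_t,B)&\geq c\,\eta_p(K_t)&&\text{if }p>-n,\\
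\dbm(K_t,B)&\geq1+c\log\RR_{-n}(K_t)&&\text{if }p=-n.
\end{align*}
\end{theorem}

These results do not fully answer the following question.

\begin{qu}
Does $\A(K,B)\leq C\eta_p(K)$ hold for all $p>-n$ and all $K\in\mathcal{F}_0^n$?
\end{qu}

For origin-symmetric bodies the answer is yes, by Theorems \ref{thm1} and \ref{thm2} and Remark \ref{rem:sym}. For general bodies, we leave open the range $-n<p<1$ and the uniformity of the constant as $p\downarrow1$.

For $p\geq0$ we play the Minkowski inequality against the Blaschke-Santal\'o inequality, as in \cite{Fir74,Iva22}. For $-n<p<0$ we start from an inequality of Ivaki and Milman \cite{IM}, which was applied to stability in \cite{HI}. For $p=-n$ we smooth the squared gauge of $K$ by the logarithmic Monge-Amp\`ere flow and prove dimension-free versions of Calabi's estimate \cite{Cal58} along the flow.

\section{Background}
Let $\sigma$ be the uniform \emph{probability} measure on $S^{n-1}$. Integrals with no measure indicated, and the norms $\|\cdot\|_q$, refer to $\sigma$. We put $t_\pm=\max\{\pm t,0\}$. Outside Section \ref{sec:affine}, $\nabla$ and $\Delta$ are the spherical gradient and Laplacian. The polar body of $K$ is $K^*$.

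Let $K\in\mathcal{F}^n_0$ with $V(K)=V(B)$, and write $h=h_K$, $f=f_K$. Then $\int hf=1$, and $f$ is orthogonal to linear functions. Minkowski's inequality \cite{Sch} gives, for every convex body $L$,
\begin{equation}\label{mink}
\int h_Lf\geq\Big(\frac{V(L)}{V(B)}\Big)^{1/n},\qquad\int h_L\geq\Big(\frac{V(L)}{V(B)}\Big)^{1/n}.
\end{equation}
In particular, $\int f\geq1$ and $\int h\geq1$. The $L_p$-Minkowski inequality \cite{Lut93} gives
\begin{equation}\label{lpmink}
\int h^{1-p}f\geq1\qquad(p\geq1).
\end{equation}
If the Santal\'o point or the centroid of $K$ is the origin, the Blaschke-Santal\'o inequality \cite{Sch} reads
\begin{equation}\label{bs}
\int h^{-n}\leq1.
\end{equation}
If the centroid is the origin, then \cite[Lem.~3.2]{IM} reads
\begin{equation}\label{im}
(n-1)\int|\nabla h|^2\,hf\leq\int(h\Delta h)\,hf.
\end{equation}

On the sphere we use the Poincar\'e and logarithmic Sobolev inequalities \cite{BGL}:
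\[\operatorname{Var}_\sigma(w)\leq\frac1{n-1}\int|\nabla w|^2,\qquad\operatorname{Ent}_\sigma(w^2)\leq\frac2{n-1}\int|\nabla w|^2.\]
By the spherical isoperimetric inequality, a set of measure $\tau\leq1/2$ has $\sigma$-perimeter at least $c\tau\sqrt{n\log(1/\tau)}$. Hence the coarea formula gives, for smooth $\psi\geq0$ with $\int\psi=1$ and for $T\geq2$,
\begin{equation}\label{iso}
\int|\psi-1|\leq\frac{C}{\sqrt n}\int|\nabla\psi|,\qquad\int(\psi-T)_+\leq\frac{C}{\sqrt{n\log T}}\int|\nabla\psi|.
\end{equation}

We also need three facts about an origin-symmetric convex body $L$. Let $\gamma$ be the standard Gaussian measure and put $P(t)=V(L\cap tB)/V(L)$.
\begin{enumerate}
\item[(a)] The function $s\mapsto\gamma(e^sL)$ is log-concave \cite{CFM}.
\item[(b)] If $P(t)\leq2/3$, then $P(\tau t)\leq C_0\tau P(t)$ for $0\leq\tau\leq1$, where $C_0\geq1$ is absolute \cite{Lat}.
\item[(c)] If $P(t)\geq2/3$, then $\int_L|y|^4dy\leq Ct^4V(L)$, by Borell's lemma \cite{Bor}.
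\end{enumerate}

Finally, we recall \cite[Thm.~1.1]{Hua}, with time rescaled. Suppose $U_0\in C^2(\mathbb{R}^n)$ satisfies $\lambda_1I\leq\partial^2U_0\leq\lambda_2I$ with $\lambda_1>0$. Then
\begin{equation}\label{flow}
\partial_tU=\log\det\partial^2U
\end{equation}
has a solution with initial value $U_0$ that is continuous for $t\geq0$, smooth for $t>0$, and obeys the same Hessian bounds. For $l\geq3$ and $t\geq t_0>0$, the derivatives $\partial^lU$ are bounded in terms of $n,l,\lambda_1,\lambda_2,t_0$.

\section{Stability for non-negative $p$}
In this section and the next we normalize $V(K)=V(B)$ and write
\[F=h^{1-p}f,\qquad\hat F=F/\min F,\qquad\ve=\log\RR_p(K),\qquad\eta=\eta_p(K).\]
Thus $1\leq\hat F\leq e^\ve$ and $\int Fh^p=1$. Since $\A\leq2$, we may always assume that the right-hand side of the estimate being proved is small.

\begin{lemma}\label{lem:asym}
If $k$ is the support function of any translate of $K$, then
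\[\A(K,B)\leq4n\min\Big\{\int(k-1)_+,\ \int(1-k)_+f\Big\}.\]
\end{lemma}
\begin{proof}
Let $L$ be the convex hull of the translate and $B$, so that $h_L=\max\{k,1\}$. Let $\tau$ be the minimum in the statement. By \eqref{mink} and $\int kf=1$, we have $V(L)\leq(1+\tau)^nV(B)$. Therefore
\[\A(K,B)\leq2\min\{1,e^{n\tau}-1\}\leq4n\tau.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:key}
Suppose $k>0$ and $\phi\geq0$ are continuous, $\int k^{-n}\leq1$ and $\int\phi\,(1-1/k)\leq0$. Then
\[n\,\|(1/k-1)_+\|_2\leq4\|\phi-1\|_2.\]
\end{lemma}
\begin{proof}
Put $w=1/k$. We claim that, pointwise,
\begin{equation}\label{young}
w^n-1-n\phi(w-1)\geq\frac{n(n-1)}4(w-1)_+^2-2(\phi-1)^2.
\end{equation}
For $w\geq1$, the left-hand side is at least $\binom n2(w-1)^2-n(\phi-1)(w-1)$, and Young's inequality gives \eqref{young}. For $w\leq1$, we minimize the left-hand side over all $w\geq0$. By Bernoulli's inequality, the minimum is
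\[\phi-1-(n-1)\phi\big(\phi^{1/(n-1)}-1\big)\geq-(\phi-1)^2.\]
This proves the claim. By hypothesis, the left-hand side of \eqref{young} has non-positive integral, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $p\geq0$, and of Theorem \ref{thm1} for $p=1$]
Let $p\geq0$, and let the Santal\'o point be the origin. For $p=1$ this is no restriction, because $\RR_1$ is translation invariant.

Since $\int(h-1)f\leq0$ and $h^p(1-1/h)\geq1-1/h$, we have $\int\hat F(1-1/h)\leq0$. Thus Lemma \ref{lem:key} applies with $k=h$ and $\phi=\hat F$. Moreover, \eqref{bs} and Jensen's inequality give $\int h^p\geq1$, so that $\min F\leq1$. Consequently,
\[(1-h)_+f=Fh^p(1/h-1)_+\leq e^\ve(1/h-1)_+,\]
and Lemma \ref{lem:asym} yields
\begin{equation}\label{centred}
\A(K,B)\leq16e^\ve(e^\ve-1).
\end{equation}
For $0\leq p\leq1$ we have $\ve\leq2\eta$, and the assertions follow.
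\end{proof}

\begin{remark}\label{rem:sym}
Estimate \eqref{centred} holds for all $p\geq0$. Hence the factor $c_p$ in Theorem \ref{thm1} can be omitted when the Santal\'o point is the origin.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm1} for $p>1$]
Put $a=p-1$. Let $k$ be the support function of $K$ with respect to its Santal\'o point, so that $\ell=h-k$ is linear. From $\int h^p\geq(\int h)^p\geq1$ we get $\min F\leq1$. We also have
\begin{equation}\label{F2}
\int k^{-n}\leq1,\qquad\int(k-1)f\leq0,\qquad1-1/k\leq k-1.
\end{equation}

\emph{Step 1: the square-root bound.} For $p\geq2$ it follows from the linear bound and $\A\leq2$. Let $p\leq2$ and $\ve\leq\log2$, and put $S=\int f\geq1$. Since $f\leq e^\ve h^a\leq e^\ve(1-a+ah)$, we have $\int f^2\leq e^\ve S$. Hence
\[\|f-1\|_2^2\leq1-(2-e^\ve)S\leq e^\ve-1.\]
Lemma \ref{lem:key} with $\phi=f$ and Lemma \ref{lem:asym} now give
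\[\A(K,B)\leq16\|f-1\|_2\|f\|_2\leq C\sqrt\ve\leq C\sqrt\eta.\]

\emph{Step 2.} We show that
\begin{equation}\label{step2}
\int(h-1)_+\leq C\ve/a\qquad\text{if }\ve\leq p.
\end{equation}
Put $b=\int(1-h^p)_+\leq1$. By \eqref{lpmink}, $\int\hat F(h^p-1)\leq0$, and therefore
\[\int(h^p-1)_+\leq e^\ve b.\]
If $1\leq\ve\leq p$, this gives $\|\max\{h,1\}\|_p\leq e^{2\ve/p}$, which implies \eqref{step2}.

Let $\ve\leq1$. The function $t-1-p(t^{1/p}-1)$ is non-negative for $t\geq0$, and it is at least $\frac a{2p}(1-t)^2$ on $[0,1]$. Taking $t=h^p$ and using $\int h\geq1$, we find
\[\frac a{2p}\,b^2\leq\int(h^p-1)\leq(e^\ve-1)b.\]
Thus $b\leq Cp\ve/a$. Since $p(h-1)_+\leq(h^p-1)_+$, \eqref{step2} follows.

By \eqref{step2} and Lemma \ref{lem:asym}, $\A(K,B)\leq Cn\ve/a$; for $\ve>p$ this is trivial. This proves the linear bound for $p\geq c_0n$, where $c_0\in(0,1)$ is an absolute constant chosen below.

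\emph{Step 3: $p<c_0n$.} Here $\ve\leq2\eta$, and we may assume that $\ve$ is small. Define
\[\omega=(1+\ell)_+^a,\qquad\phi=\hat F\omega,\qquad\beta=\|\ell\|_2.\]
Because $h-(1+\ell)=k-1$, we have $(k-1)(h^a-\omega)\geq0$. Together with \eqref{F2} and $f=Fh^a$, this gives $\int\phi(k-1)\leq0$. So Lemma \ref{lem:key} applies to $k$ and $\phi$.

Since $\ell$ is linear, $\beta\leq C\int\ell_+$. Also $\ell\leq(h-1)_++(1/k-1)_+$. Hence
\begin{equation}\label{beta}
\beta\leq C\ve/a+C\int(1/k-1)_+.
\end{equation}
The last integral is at most $\frac1n\int k^{-n}\leq\frac1n$. Thus $a\beta\leq1$ if $\ve$ and $c_0$ are small.

We have $|\omega-1|\leq p|\ell|e^{a|\ell|}$ and $\int e^{t\ell}\leq e^{t^2\beta^2/2}$. It follows that $\|\omega\|_2\leq C$ and $\|\omega-1\|_2\leq Cp\beta$. Now \eqref{beta} and Lemma \ref{lem:key} yield
\[\|\phi-1\|_2\leq C\ve+Cp\beta\leq Cc_p\ve+C\frac pn\|\phi-1\|_2.\]
For $c_0$ small, the last term can be absorbed. On the set $\{k<1\}$ we have $f\leq\phi$. Therefore
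\[\A(K,B)\leq4n\|(1/k-1)_+\|_2\|\phi\|_2\leq Cc_p\ve.\qedhere\]
\end{proof}

\section{Stability for negative $p$}
The difficulty for $p<0$ is that the cone-volume measure might charge a set where $h$ is very small. The next lemma rules this out. Fact (a) has been used for small ball estimates before; see for example \cite{KV}.

\begin{lemma}\label{lem:rh}
There is an absolute constant $\delta\in(0,1/4)$ with the following property. Let $K$ be origin-symmetric, $2-n\leq q\leq0$ and $r>0$. Let $\lambda$ be the probability measure proportional to $h^qd\sigma$. If $\lambda\{|\log(h/r)|>1/4\}\leq\delta$, then
\[\int(r/h)^4d\lambda\leq C.\]
\end{lemma}
\begin{proof}
By scaling, $r=1$. Put $m=n+q\in[2,n]$, and let $m_0$ be a large absolute constant.

\emph{Case $m\geq m_0$.} Extend $h$ homogeneously, and let $x$ be a random vector with law proportional to $h^qd\gamma$. Then $x/|x|$ has law $\lambda$ and is independent of $|x|$. The variable $|x|^2$ has mean $m$ and variance $2m$. Put $s_1=\frac12\log m-\frac32$. If $\delta\leq e^{-7}$ and $m_0$ is large, then $Y=\log h(x)$ lies in $[s_1+1,s_1+2]$ with probability at least $1-2e^{-7}$.

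Let $\Gamma(s)=\gamma(e^sK^*)$, $\kappa=\Gamma'/\Gamma$ and $\varphi=e^{qs}\Gamma$. The density of $Y$ is proportional to $e^{qs}\Gamma'=\kappa\varphi$, and $\kappa$ is non-increasing by (a). Suppose that $\kappa(s_1)\leq|q|+5$. Then $e^{-5s}\kappa\varphi$ is non-increasing on $[s_1,\infty)$. So the probability of $[s_1+1,s_1+2]$ is at most $e^5\cdot2e^{-7}$, a contradiction.

Hence $e^{-5s}\varphi$ is non-decreasing on $(-\infty,s_1]$. Chebyshev's integral inequality for the measure $e^{5s}ds$ gives
\[\int_{-\infty}^{s_1}e^{4(s_1-s)}\varphi\,ds\leq5\int_{-\infty}^{s_1}\varphi\,ds\leq\varphi(s_1).\]
Integrating by parts, we obtain
\begin{align*}
\int_{-\infty}^{s_1}e^{4(s_1-s)}e^{qs}\Gamma'ds&=\varphi(s_1)+(|q|+4)\int_{-\infty}^{s_1}e^{4(s_1-s)}\varphi\,ds\\
&\leq5\varphi(s_1)+5|q|\int_{-\infty}^{s_1}\varphi\,ds=5\int_{-\infty}^{s_1}e^{qs}\Gamma'ds.
\end{align*}
Thus $\mathbb{E}e^{4(s_1-Y)}\leq5$. On the other hand, $\mathbb{E}e^{-4Y}\geq m^{-2}\int h^{-4}d\lambda$, by independence and Jensen's inequality. This settles the first case.

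\emph{Case $m\leq m_0$.} Let $\rho=1/h$ be the radial function of $L=K^*$, and let $\mu$ be the probability measure proportional to $\rho^nd\sigma$. Then
\[d\lambda=Z^{-1}\rho^{-m}d\mu,\qquad P(t)=\int\min\{1,(t/\rho)^n\}\,d\mu,\]
where $Z$ is a normalizing constant. Since $\lambda\{1/2\leq\rho\leq2\}\geq1/2$, we have $Z\leq2^{m+1}P(2)$.

Let $T=8C_0$. As $\min\{1,(T/\rho)^n\}\leq(T/\rho)^m$, we get $Z\geq T^{-m}P(T)$ and, for $\delta$ small,
\[P(T)\leq P(2)+T^mZ\delta\leq2P(2).\]
If $P(T)\leq2/3$, then (b) would give $P(2)\leq P(T)/4$, which is impossible. Hence $P(T)>2/3$. Therefore $Z\geq c$, and $\int\rho^4d\mu\leq C$ by (c). Finally,
\[\int\rho^4d\lambda\leq1+Z^{-1}\int\rho^4d\mu\leq C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} for $p<0$]
We assume that $\eta$ is small; note that $\ve\leq\eta$. Put $q=p+2$ and $r=(\int h^q)^{1/q}$, with $r=\exp\int\log h$ if $q=0$. Let $d\lambda=(h/r)^qd\sigma$ and
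\[E=n\int|\nabla\log h|^2d\lambda,\qquad N=\int\frac{(\Delta h)_-}{h}\,d\lambda,\qquad\theta=E+\sqrt E.\]
We may assume $E>0$.

\emph{Step 1: a bound for $E$ in terms of $N$.} By \eqref{im},
\begin{align*}
(n-1)\int h^p|\nabla h|^2&\leq\int\hat Fh^{p+1}\Delta h\\
&\leq e^\ve\int h^{p+1}\Delta h+(e^\ve-1)\int h^{p+1}(\Delta h)_-.
\end{align*}
We have $\int h^{p+1}\Delta h=-(p+1)\int h^p|\nabla h|^2$, and $n-1+e^\ve(p+1)\geq(n+p)/2$ for $\eta\leq1/4$. Therefore
\begin{equation}\label{EN}
E\leq4\eta N.
\end{equation}
Convexity gives $N\leq n-1$, so that $E\leq4\eta n$.

By \eqref{bs}, $\int h^p\leq1$, and hence $\log F\geq-\ve$. The arithmetic-geometric mean inequality gives $\Delta h+(n-1)h\geq(n-1)f^{1/(n-1)}$. It follows that
\[\frac{\Delta h}h\geq\log\frac f{h^{n-1}}\geq-\ve-(n-p)\log h,\]
and so
\begin{equation}\label{N}
N\leq\ve+2n\int(\log h)_+\,d\lambda.
\end{equation}

\emph{Step 2: concentration of $h$.} Let $w=(h/r)^q$ and $H=\int w\log w$. The logarithmic Sobolev inequality gives $H\leq q^2E/n^2$. Pinsker's inequality gives $\|w-1\|_1\leq\sqrt{2H}$, and thus $\int w|\log w|\leq H+\sqrt{2H}$. Since $|q|\leq n$, we obtain
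\begin{equation}\label{conc}
\int|\log(h/r)|\,d\lambda\leq2\theta/n\leq C\sqrt\eta.
\end{equation}
For $q=0$, the same estimate follows from the Poincar\'e inequality. We claim that
\begin{equation}\label{rh}
\int(r/h)^4d\lambda\leq C.
\end{equation}
For $q\leq0$ this is Lemma \ref{lem:rh}. For $0<q<2$ we have $\|w-1\|_1\leq C\sqrt\eta$. So the lemma applies to $\sigma$, and $\int(r/h)^{4-q}d\sigma\leq C$, which is \eqref{rh}.

Let $d\nu=hf\,d\sigma$, a probability measure. By \eqref{conc} and \eqref{rh},
\begin{equation}\label{nu}
c(r/h)^2\leq d\nu/d\lambda\leq C(r/h)^2.
\end{equation}

\emph{Step 3: the radial function.} Let $\rho_K$ be the radial function of $K$. Put $\psi=\rho_K^n$, so that $\int\psi=1$. Let $X(u)=h(u)u+\nabla h(u)$ be the boundary point with normal $u$. The map $X/|X|$ pushes $\nu$ forward to $\psi\,d\sigma$, and $|\nabla\log\rho_K|$ at $X/|X|$ equals $|\nabla\log h|$ at $u$. By \eqref{rh}, \eqref{nu} and the Cauchy-Schwarz inequality,
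\[\int|\nabla\psi|=n\int|\nabla\log h|\,d\nu\leq C\sqrt{nE}.\]
Hence \eqref{iso} gives
\begin{equation}\label{AE}
\A(K,B)\leq\int|\psi-1|\leq C\sqrt E,\qquad\int(\psi-T)_+\leq C\sqrt{\frac E{\log T}}.
\end{equation}

\emph{Step 4: $n\log r\leq C\theta$.} Let $G=\{|\log(h/r)|\leq\min\{1/4,4\theta/n\}\}$. By \eqref{conc}, $\lambda(G)\geq1/4$. By \eqref{nu}, $\nu(G)\geq\alpha$ for an absolute constant $\alpha>0$. We look for $T$ with $\log T\leq C\theta$ and
\[\nu\{|X|^n>T\}=\int_{\{\psi>T\}}\psi<\alpha.\]
For $T=1+M\sqrt E$, the first part of \eqref{AE} bounds this integral by $C(\sqrt E+1/M)$. This suffices if $M$ is a large absolute constant and $E$ is below a small absolute constant $E_0$. If $E\geq E_0$, we take $T=2e^{M'E}$ with $M'$ a large absolute constant. The integral is then at most $2\int(\psi-T/2)_+\leq C/\sqrt{M'}<\alpha$.

Thus some point of $G$ satisfies $|X|^n\leq T$. Since $h\leq|X|$, we obtain $n\log r\leq\log T+4\theta\leq C\theta$.

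By Step 4, \eqref{N} and \eqref{conc}, we have $N\leq\ve+C\theta$. Now \eqref{EN} becomes
\[E\leq C\eta\,(\ve+E+\sqrt E).\]
For small $\eta$ this implies $E\leq C\eta^2$, and \eqref{AE} completes the proof.
\end{proof}

\begin{remark}
Symmetry was used only for \eqref{bs}, \eqref{im} and \eqref{rh}. Suppose instead that the centroid of $K$ is the origin and $\max h\leq M\min h$. Then \eqref{bs} and \eqref{im} still hold, and \eqref{rh} holds with the constant $M^4$. So for $-n<p<0$ such bodies satisfy $\A(K,B)\leq C(M)\eta_p(K)$, where $C(M)$ depends on neither $n$ nor $p$.
\end{remark}

\section{Stability of the centro-affine curvature}\label{sec:affine}
Let $\ve=\log\RR_{-n}(K)$ and $\Phi=\frac12h_{K^*}^2$, so that $K=\{\Phi\leq1/2\}$. The function $\Phi$ is $2$-homogeneous, uniformly convex and $C^{1,1}$, and it is smooth away from the origin. It is the Legendre transform of $\frac12h_K^2$, whose Hessian determinant on $S^{n-1}$ is $h_K^{n+1}f_K$. After dilating $K$, we may therefore assume
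\[0\leq\log\det\partial^2\Phi\leq\ve\qquad\text{on }\mathbb{R}^n\setminus\{0\}.\]

\begin{lemma}\label{lem:flow}
There is a smooth solution $U$ of \eqref{flow} on $\mathbb{R}^n\times(0,\infty)$ such that $U$ and $v=\partial_tU$ satisfy
\[\Phi\leq U\leq\Phi+\ve t,\qquad0\leq v\leq\ve,\qquad2tv=2U-x\cdot\partial U.\]
Its Hessian lies between two positive multiples of $I$, and its higher derivatives are bounded for $t\geq t_0>0$.
\end{lemma}
\begin{proof}
Apply the theorem quoted in Section 2 to mollifications of $\Phi$ and pass to a limit. This gives a solution with the stated derivative bounds for which $|U-\Phi|/t$ is bounded.

The difference $w=U-\Phi$ has bounded first time derivative and bounded second space derivatives. Almost everywhere it satisfies
\[\partial_tw-a^{ij}w_{ij}=\log\det\partial^2\Phi,\]
with bounded, uniformly elliptic coefficients $a^{ij}$. The maximum principle for strong solutions gives $0\leq w\leq\ve t$.

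The difference of two solutions satisfies a homogeneous equation of the same type. Comparing $U$ with its time translates gives $0\leq v\leq\ve$. Comparing it with its rescalings gives $U(sx,s^2t)=s^2U(x,t)$, and we differentiate this at $s=1$.
\end{proof}

The derivative bounds in Lemma \ref{lem:flow} depend on $K$ and $n$. We use them only to justify the maximum principle. Since $\partial^2U$ is bounded below, a bounded function on $\mathbb{R}^n\times[t_0,1]$ attains its maximum after subtracting a small multiple of $|x|^2+C't$. For large $C'$ this function is a supersolution of the linearized equation. We omit this term below.

We now derive bounds that are independent of $K$ and $n$. Let $g=\partial^2U$, viewed as a time-dependent metric, and let $A=\frac12\partial^3U$. Norms and contractions refer to $g$, and $|T|$ is the Hilbert-Schmidt norm of a tensor $T$.

For $\alpha\in\{1,\dots,n,t\}$, put $A_\alpha=\frac12g^{-1}\partial_\alpha g$. Define $\D_\alpha=\partial_\alpha+A_\alpha$ on vector fields and extend it to tensors, with endomorphisms acting as derivations. Then $\D_\alpha g=0$, and the spatial part of $\D$ is the Levi-Civita connection $\nabla$ of $g$. Set
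\[\Box=\D_t-g^{ij}\D_i\D_j,\]
where $\D_i\D_j$ is the iterated derivative along the coordinate fields. On functions, $\Box=\partial_t-g^{ij}\partial_i\partial_j$; in particular, $\Box v=0$. We compute at a point in linear coordinates with $g_{ij}=\delta_{ij}$, sum over repeated indices, and put $R=A_jA_j$. Thus $R_{kl}=\operatorname{tr}(A_kA_l)$.

\begin{lemma}\label{lem:comm}
The tensor $\nabla A$ is totally symmetric, and for every tensor field $T$,
\begin{align}
(\Box A)_k&=-[[A_k,A_j],A_j]-R_{kl}A_l,\label{boxA}\\
(\Box\nabla T)_k&=\nabla_k\Box T-R_{kl}\nabla_lT+2[A_j,A_k]\nabla_jT+[A_j,(\nabla_jA)_k]T.\label{boxT}
\end{align}
\end{lemma}
\begin{proof}
From $\partial_\alpha A_\beta=\frac12g^{-1}\partial_\alpha\partial_\beta g-2A_\alpha A_\beta$ and $\partial_tg=g^{ij}\partial_i\partial_jg-4gR$, we obtain
\[[\D_\alpha,\D_\beta]=-[A_\alpha,A_\beta],\qquad\D_\alpha A_\beta=\D_\beta A_\alpha,\qquad A_t=g^{ij}\D_iA_j.\]
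The second identity gives the symmetry of $\nabla A$. The third gives $\Box\partial_k=-R\partial_k$. Hence, if $S_k$ denotes a tensor $S$ with $\partial_k$ inserted in its first slot, then
\begin{equation}\label{slot}
(\Box S)_k=\Box(S_k)+2A_{jkl}\D_j(S_l)-R_{kl}S_l.
\end{equation}
Using the three identities and $\partial_kg^{ij}=-2A_{ijk}$, we compute
\begin{align*}
\Box(A_k)&=-2A_{ijk}\D_iA_j-[[A_k,A_j],A_j],\\
\Box(\D_kT)&=\D_k\Box T-2A_{ijk}\D_i\D_jT+2[A_j,A_k]\D_jT+[A_j,\D_jA_k]T.
\end{align*}
In the last term, $\D_jA_k$ can be replaced by $(\nabla_jA)_k$, because $A_{jkl}[A_j,A_l]=0$. Now apply \eqref{slot} with $S=A$ and $S=\nabla T$.
\end{proof}

The Hilbert-Schmidt norm of $A$ may grow with $n$, so we use an operator norm instead. Splitting the indices of a tensor $T$ into two non-empty groups, inputs and outputs, turns $T$ into a linear map. Let $\|T\|$ be the largest operator norm of these maps. For example, $\|A\|^2$ is the largest eigenvalue of $R$. The next lemma is a simple case of the bounds for graphs of matrices in \cite{MS}.

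\begin{lemma}\label{lem:norm}
Let $S*T$ be a contraction of $S$ with $T$ along at least one pair of indices, and suppose that $S$ keeps a free index. Then $|S*T|\leq\|S\|\,|T|$. If $T$ also keeps a free index, then $\|S*T\|\leq\|S\|\,\|T\|$.
\end{lemma}
\begin{proof}
For the first claim, $S*T$ is the image of $T$ under a map $S\otimes I$. For the second, split the free indices into inputs and outputs. After exchanging $S$ and $T$ if necessary, $S$ carries an input and $T$ carries an output. Regard the contracted indices as outputs of $S$ and as inputs of $T$. Then $S*T$ is the composition of $S\otimes I$ with $I\otimes T$.
\end{proof}

The first estimate in the next lemma is a parabolic, operator-norm form of Calabi's estimate \cite{Cal58}; for related estimates in optimal transport see \cite{Kol}. The others follow the Bernstein method, as in \cite{Shi}.

\begin{lemma}\label{lem:calabi}
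We have $\|A\|^2\leq1/(2t)$. Moreover, at $t=1$,
\[\|\nabla A\|\leq C,\qquad|\nabla v|+|\nabla^2v|+|\nabla^3v|\leq C\ve.\]
\end{lemma}
\begin{proof}
A unit tensor $Z$ given at a point of space-time will be extended by parallel transport along the rays from that point. Then $|Z|\equiv1$, and $\D Z=0$ and $\Box Z=0$ at the point.

\emph{The bound for $A$.} Let $\xi$ be a unit eigenvector of $R$ for the eigenvalue $\|A\|^2$. By \eqref{boxA}, at the point in question,
\[\Box|A_\xi|^2\leq2\langle A_\xi,(\Box A)_\xi\rangle=-2\sum_j|[A_\xi,A_j]|^2-2|R\xi|^2\leq-2\|A\|^4.\]
The maximum principle on $t\geq t_0$ gives $\|A\|^2\leq1/(2(t-t_0))$, and we let $t_0\to0$.

\emph{The bounds for $\nabla A$ and $\nabla^2A$.} In \eqref{boxA}, and in \eqref{boxT} when $T$ has order at least three, every product is built from contractions in which both factors keep a free index. Differentiation preserves this property. By Lemma \ref{lem:norm}, for $k=0,1,2$,
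\begin{equation}\label{boxk}
\|\Box\nabla^kA\|\leq C\sum_{i+j+l=k}\|\nabla^iA\|\,\|\nabla^jA\|\,\|\nabla^lA\|.
\end{equation}

Let $k\in\{1,2\}$, $t_0=2^{k-4}$ and $T=\nabla^{k-1}A$. Assume inductively that $\|\nabla^jA\|\leq C$ on $[t_0,1]$ for $j<k$. Then \eqref{boxk} gives
\[\|\Box T\|\leq C,\qquad\|\Box\nabla T\|\leq C(1+\|\nabla T\|).\]
For a unit tensor $Z$ of order one or two, let $T(Z)$ and $(\nabla T)(Z)$ be the contractions of $Z$ with the last indices. The tensor $\nabla T$ has order at most five. It is totally symmetric up to curvature terms $A*A*A$, whose norms are bounded. Therefore
\begin{equation}\label{flat}
\|\nabla T\|\leq C+\max_Z|(\nabla T)(Z)|.
\end{equation}

With $\tau=t-t_0$ and a large absolute constant $M$, we maximize
\[Q=\tau|(\nabla T)(Z)|^2+M|T(Z)|^2\]
over $x$, $t\in[t_0,1]$ and $Z$. If the maximum occurs at $t=t_0$, then $Q\leq CM$. Otherwise, put $y=|(\nabla T)(Z)|$ at the maximum. By \eqref{flat} and maximality in $Z$, we have $\tau\|\nabla T\|^2\leq C(y^2+M)$. Hence
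\[0\leq\Box Q\leq y^2+C\tau y(1+\|\nabla T\|)+CM-2My^2\leq CM-(2M-C)y^2.\]
For $M$ large this gives $y\leq C$. In both cases $Q\leq C$, and so $\|\nabla^kA\|\leq C$ on $[2t_0,1]$.

\emph{The bounds for $v$.} We now have $\|\nabla^jA\|\leq C$ on $[1/2,1]$ for $j\leq2$. By $\Box v=0$, \eqref{boxT} and both parts of Lemma \ref{lem:norm},
\[|\Box\nabla^kv|\leq C\sum_{j=1}^k|\nabla^jv|\qquad(k=1,2,3).\]
Moreover, $\Box|\nabla^kv|^2=2\langle\Box\nabla^kv,\nabla^kv\rangle-2|\nabla^{k+1}v|^2$. So for a large absolute constant $M$,
\[\Box\sum_{k=0}^3M^{3-k}\big(t-\tfrac12\big)^k|\nabla^kv|^2\leq0\qquad\text{on }[1/2,1].\]
At $t=1/2$ the sum is at most $M^3\ve^2$, and the maximum principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We work at time $t=1$. Fix a point $x$ and a vector $\xi$ of unit length for $g(x)$, and put $\varphi(s)=U(x+s\xi,1)$. By Lemma \ref{lem:calabi}, $|\varphi'''|\leq\sqrt2\,(\varphi'')^{3/2}$. In other words, $U(\cdot,1)$ is self-concordant in the sense of \cite{NN}, with an absolute constant. Since $\varphi''(0)=1$, it follows that
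\begin{equation}\label{sc}
1/3\leq\varphi''\leq12\qquad\text{on }[-1,1].
\end{equation}

First let $x$ be the minimum point of $U(\cdot,1)$, and let $\mathcal{E}$ be the unit ball of $g(x)$. By Lemma \ref{lem:flow}, $0\leq\varphi(0)\leq\ve$. By \eqref{sc} and convexity, $\varphi(1)\leq\ve+6$ and $\varphi(s)\geq s/6$ for $s\geq1$. As $\Phi\leq U\leq\Phi+\ve$, we obtain
\[x+\mathcal{E}\subset\{\Phi\leq\ve+6\}\subset x+6(2\ve+6)\mathcal{E}.\]
The middle set is a dilate of $K$. Thus $\dbm(K,B)\leq12\ve+36$, which proves the theorem for $\ve\geq c$.

For small $\ve$, take $x=0$ and put $\chi(s)=v(s\xi,1)$. Along the line we have $\nabla_\xi\xi=A_\xi\xi$, and therefore
\[\chi'''=\nabla^3v(\xi,\xi,\xi)+3\nabla^2v(\xi,A_\xi\xi)+\nabla v\big((\nabla_\xi A)_\xi\xi+2A_\xi^2\xi\big).\]
By Lemma \ref{lem:calabi} and \eqref{sc}, $|\chi'''|\leq C\ve$ on $[0,1]$.

The last identity in Lemma \ref{lem:flow} reads $2\chi=2\varphi-s\varphi'$. Differentiating twice, we get
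\[2\chi''=-s\varphi'''.\]
Thus $\chi''(0)=0$, and so $|\varphi'''|\leq C\ve$ on $[0,1]$. Consequently,
\[\big|\varphi(1)-2\varphi(\tfrac12)+\varphi(0)-\tfrac14\big|\leq C\ve.\]
Since $|\varphi(s)-s^2\Phi(\xi)|\leq\ve$, this gives $|2\Phi(\xi)-1|\leq C\ve$ for every $g(0)$-unit vector $\xi$. So the unit ball $\mathcal{E}$ of $g(0)$ satisfies
\[(1-C\ve)\mathcal{E}\subset K\subset(1+C\ve)\mathcal{E}.\qedhere\]
\end{proof}

\section{Sharpness}
\begin{proof}[Proof of Theorem \ref{thm4}]
\emph{Case $p>-n$.} Let $\psi(u)=e^{-nu_1^2}-\int e^{-nu_1^2}$, and let $\psi_2$ be its projection onto the spherical harmonics of degree two. The integral $\int\psi\,(nu_1^2-1)$ is negative for every $n$. As $n\to\infty$, it tends to the corresponding Gaussian integral, which is also negative. Since $\|nu_1^2-1\|_2\leq C$, we have $\|\psi_2\|_2\geq c$.

On even functions of mean zero, the operator $-(\Delta+n-p)$ has least eigenvalue $n+p$, attained in degree two. Let $\phi$ be the even solution of $(\Delta+n-p)\phi=\psi$ with mean zero. As $|\psi|\leq1$,
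\[\|\phi\|_1\geq-\int\phi\psi\geq\frac{\|\psi_2\|_2^2}{n+p}\geq\frac c{n+p}.\]
For small $t>0$, let $K_t$ have support function $1+t\phi$. The logarithm of its $L_p$-curvature is $t\psi+O(t^2)$, so $\log\RR_p(K_t)\leq t+O(t^2)$. The function $x\mapsto V(\tilde K_t\cap(B+x))$ is even and log-concave, so the infimum defining $\A$ is attained at $x=0$. Hence $\A(K_t,B)=nt\|\phi\|_1+O(t^2)$, and the claim follows.

\emph{Case $p=-n$.} Write $x_1+ix_2=re^{i\vartheta}$, and put
\[W=r^4\cos4\vartheta,\qquad D=r^2+|x|^2/n,\qquad\Phi_t=\tfrac12|x|^2+t\,W/D.\]
For small $t>0$, the body $K_t=\{\Phi_t\leq1/2\}$ belongs to $\mathcal{F}_0^n$. The polynomial $W$ is harmonic, the Euclidean Laplacian of $D$ equals $6$, and
\[|W|\leq D^2,\qquad|\partial W|\leq4D^{3/2},\qquad|\partial D|\leq CD^{1/2}.\]
So the Euclidean Laplacian of $W/D$ is bounded by $C$. This gives $\log\RR_{-n}(K_t)\leq Ct+O(t^2)$.

On the $(x_1,x_2)$-plane, $2\Phi_t=r^2(1+\frac{2nt}{n+1}\cos4\vartheta)$. As $K_t$ is origin-symmetric, $\dbm(K_t,B)$ is attained by an origin-centred ellipsoid. Restrict its quadratic form to this plane and average over the rotations by multiples of $\pi/2$. The result is a multiple of $r^2$. Therefore $\dbm(K_t,B)^2\geq(1+t)/(1-t)$.
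\end{proof}

\end{document}
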